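\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\ball}{\mathtt{ball}}
\newcommand{\Top}{\mathrm{top}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Short Proof of the Tight FPT Time Approximation for\\ Minimum-Norm Capacitated $k$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Li and Peng showed that capacitated $k$-clustering under any monotone symmetric norm has a $(3+\epsilon)$-approximation in fixed-parameter tractable (FPT) time, with parameters $k$ and $\epsilon$. We give a short proof of this theorem.

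The proof rests on one greedy process: repeatedly delete a $\frac1{2k}$ fraction of the remaining clients that a single facility can serve within the smallest radius. This process replaces the convex programs, the randomized rounding and the client sampling of the original proof, and color coding is not needed either. The resulting algorithm is deterministic. It consults the norm only in its last step, to select the best solution from a list.

Together with submodular maximization, the same process gives a one-page proof of their $\big(\min\{3,1+\frac2{ec}\}+\epsilon\big)$-approximation for uncapacitated clustering under the top-$cn$ norm.
\end{abstract}

\section{Introduction}

An instance of \emph{minimum-norm capacitated $k$-clustering} consists of facilities $F$ and $n$ clients $C$ in a metric space, a capacity $u_i$ for each facility $i$, and a monotone symmetric norm $f$. One must open $k$ facilities and assign the clients to them, at most $u_i$ to facility $i$, so that the vector of connection distances has the smallest possible $f$-norm. The norms $L_\infty$ and $L_1$ give capacitated $k$-center and capacitated $k$-median. General norms were brought into clustering by Chakrabarty and Swamy~\cite{CS19}.

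For capacitated $k$-center, An et al.~\cite{An15} gave a polynomial time $9$-approximation. For capacitated $k$-median, allowing FPT time led to the ratio $7+\epsilon$ of Adamczyk et al.~\cite{Ada19}, and then to the ratio $3+\epsilon$ of Cohen-Addad and Li~\cite{CL19}, whose proof uses coresets. Dai, Li and Peng~\cite{DLP} obtained $3+\epsilon$ for every monotone symmetric norm. Under standard assumptions the factor $3$ cannot be improved in FPT time, even for $L_\infty$ without capacities~\cite{GJ23,DLP}.

The proof in~\cite{DLP}, the only one we know of, has many parts. It solves and randomly rounds a convex program for each of $O(\frac{\log n}{\epsilon})$ thresholds, samples clients in two different ways, colors the facilities at random, and distinguishes four types of optimum clusters. A further argument, built on a laminar family of facility sets, assigns the clients once the facilities are known.

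\subsection{Our Results}

We reprove the main theorem of~\cite{DLP} in a slightly stronger form. Let $N=|F|+|C|$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, minimum-norm capacitated $k$-clustering has a deterministic $(3+\epsilon)$-approximation algorithm with running time $g(k,\epsilon)\cdot\poly(N)$, where $g$ is computable. The algorithm first builds a list of solutions without access to the norm. This one list contains a $(3+\epsilon)$-approximate solution for every monotone symmetric norm.
\end{theorem}

For $\epsilon\le\frac12$ we get $g(k,\epsilon)=(k/\epsilon)^{O(k^2\epsilon^{-1}\log(1/\epsilon))}$. The only outside results used are the integrality of maximum flow and the classical fact that the top-$\ell$ norms control all monotone symmetric norms.

Our key lemma also shortens the proof of the second theorem of~\cite{DLP}.

\begin{theorem}\label{thm:top}
For every $c\in(0,1]$ and $\epsilon\in(0,\frac12]$, uncapacitated $k$-clustering under the top-$cn$ norm has a randomized $\big(\min\{3,1+\frac2{ec}\}+\epsilon\big)$-approximation algorithm with running time $(k/\epsilon)^{O(k)}\cdot\poly(N)$.
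\end{theorem}

\subsection{Our Techniques}

\paragraph{Overview of the $(3+\epsilon)$-Approximation}
Suppose we know a \emph{pivot} for an optimum facility $o$, that is, a point about as close to $o$ as a typical client of $o$. Then a facility of large capacity near the pivot can replace $o$ at the price of a factor $3$. The difficulty is to find pivots for small clusters that are hidden among large ones.

We peel off the clients greedily. If $U$ is the set of remaining clients, we delete a $\frac1{2k}$ fraction of $U$ that one facility $s$ can serve within the smallest radius. Consider the first round that deletes one of the clients of $o$ that lie closest to $o$. If these clients form a noticeable fraction of $U$, then a small hitting set of $U$ contains a pivot for $o$. Otherwise $U$ is far larger than the cluster of $o$, and this has two consequences. The facility $s$ has room for $k$ such clusters. Also, half of $U$ pays at least the radius of the round in the optimum solution, so the extra distance to $s$ can be charged to many clients. In this case $s$ can \emph{host} the cluster of $o$. Neither case refers to the norm.

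It remains to assign the clients to a given set of $k$ facilities. We show that each client--facility distance is either essentially unavoidable for that client, or is comparable to a distance between two of the facilities. There are few distances of the second kind, up to rounding. We guess roughly how often each is used and compute a flow.

\paragraph{Overview of the Top-$cn$ Algorithm}
Once a threshold is fixed, the top-$cn$ objective becomes a sum over clients. The submodular maximization argument for $k$-median~\cite{CGKLL19} then applies with our pivots.

\subsection{Other Related Work}

Several of our ingredients are borrowed. From~\cite{DLP} we keep the notions of stars, cores and pivots, and the exchange in which a host evicts some of its own clients to make room. Their assignment step also separates distance scales and guesses approximate counts; ours is a streamlined version of it. Opening a facility of largest capacity near a pivot is due to Cohen-Addad and Li~\cite{CL19}.

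Deleting a fixed fraction of the clients in each round is the idea of successive sampling~\cite{MP04}, and exposing small clusters by peeling away large ones goes back to Kumar, Sabharwal and Sen~\cite{KSS10}. Without capacities, $O(k\log n)$ facilities that are good for all norms at once were constructed in~\cite{KK06,GM06,GMS23}; see~\cite{PS26} for adaptive sampling under a general norm. For capacitated sum of radii, Filtser and Gadekar~\cite{FG24} and Dai and Li~\cite{DL26} use greedy dense balls and exchanges, and the latter use short lists of candidates to keep facilities distinct. The new step here is Lemma~\ref{lem:pivots}, which shows that a single capacity-respecting peeling yields a pivot or a host for every cluster and every norm.

\paragraph{Organization}
Section~\ref{sec:prelim} contains the preliminaries. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, with the assignment step in Appendix~\ref{app:assign}. Section~\ref{sec:top} proves Theorem~\ref{thm:top} and is not needed for Theorem~\ref{thm:main}.

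\section{Preliminaries}\label{sec:prelim}

We write $(a)^+=\max\{a,0\}$, $d(j,Q)=\min_{q\in Q}d(j,q)$ and $\ball_F(p,R)=\{i\in F:d(p,i)\le R\}$. Ties are broken arbitrarily. We assume $0<\epsilon\le\frac12$ and prove our ratios up to an additive $O(\epsilon)$, which suffices after rescaling $\epsilon$. The degree of $\poly(\cdot)$ is an absolute constant. For running times we use $(\ln N)^m\le m!\,N$, which comes from one term of the series for $e^{\ln N}$.

\subsection{Norms}

A \emph{monotone symmetric norm} $f:\R_{\ge0}^n\to\R_{\ge0}$ is positive away from $0$, homogeneous, subadditive, non-decreasing in each coordinate, and invariant under permuting coordinates. For real $\ell\in(0,n]$, the \emph{top-$\ell$ norm} $\Top_\ell(x)$ is the maximum of $\sum_j\alpha_jx_j$ over $\alpha\in[0,1]^n$ with $\sum_j\alpha_j=\ell$. Since $\alpha_jx_j\le\alpha_j\theta+(x_j-\theta)^+$, we have the well-known bound
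\begin{equation}\label{eq:top}
\Top_\ell(x)\le\ell\theta+\sum_j(x_j-\theta)^+\qquad\text{for all }\theta\ge0,
\end{equation}
with equality when $\theta$ is the $\ceil{\ell}$-th largest coordinate of $x$.

A \emph{hinge} is a function $h(a)=(a-\theta)^+$ with $\theta\ge0$. It is non-negative, non-decreasing and convex, and it satisfies $h(0)=0$ and hence $h(\epsilon a)\le\epsilon h(a)$. We compare norms through the following standard lemma.

\begin{lemma}\label{lem:hinge}
Let $x,y\in\R^n_{\ge0}$ and $\lambda\ge1$. If $\sum_jh(x_j)\le\lambda\sum_jh(y_j)$ for every hinge $h$, then $f(x)\le\lambda f(y)$ for every monotone symmetric norm $f$.
\end{lemma}
\begin{proof}
For an integer $\ell\in[n]$, let $\theta$ be the $\ell$-th largest coordinate of $y$. By~\eqref{eq:top},
$\Top_\ell(x)\le\ell\theta+\lambda\sum_j(y_j-\theta)^+\le\Top_\ell(\lambda y)$.
By the classical theorem on weak majorization~\cite{MOA11}, these $n$ inequalities imply that $x$ is coordinatewise at most a convex combination of permutations of $\lambda y$. Hence $f(x)\le f(\lambda y)$.
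\end{proof}

\subsection{Definitions of Problems}

The input is a metric $d$ on $F\uplus C$, capacities $u_i\in\Z_{\ge0}$, an integer $1\le k\le|F|$, and a value oracle for $f$. An assignment $\sigma\in F^C$ is \emph{feasible} if $|\sigma^{-1}(i)|\le u_i$ for all $i\in F$, and its cost is $\cost(\sigma)=f\big((d(j,\sigma_j))_{j\in C}\big)$. A \emph{solution} is a feasible assignment that uses at most $k$ facilities; idle facilities can be added to open exactly $k$. We assume that a solution exists, i.e., that the $k$ largest capacities sum to at least $n$. The uncapacitated problem is the case where all $u_i=n$.

A \emph{valid star} is a pair $(s,J)$ with $s\in F$, $J\subseteq C$ and $|J|\le u_s$. Its \emph{radius} is $\max_{j\in J}d(s,j)$.

\subsection{Assigning Clients to a Given Set of Facilities}

The following theorem, proved in Appendix~\ref{app:assign}, reduces our task to finding the facilities.

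\begin{theorem}\label{thm:assign}
Let $Q\subseteq F$ with $1\le|Q|\le k$. In deterministic time $(k/\epsilon)^{O(k^2\epsilon^{-1}\log(1/\epsilon))}\cdot\poly(N)$, and without access to $f$, we can list feasible assignments in $Q^C$ with the following property. For every feasible $\tau\in Q^C$, some listed $\sigma$ has $\cost(\sigma)\le(1+4\epsilon)\cost(\tau)$.
\end{theorem}

\section{FPT Time $(3+\epsilon)$-Approximation for Capacitated Clustering under Any Norm}\label{sec:main}

We prove Theorem~\ref{thm:main} using Algorithm~\ref{alg:main}. For the analysis, fix a norm $f$ and an optimum solution for it. Let $O$ be the set of facilities that serve at least one client, so $|O|\le k$. For $o\in O$, let $J_o$ be the set of its clients and let $n_o=|J_o|$. Let $b_j$ be the connection distance of client $j$, so that $\opt=f(b)$. We analyze the iteration in which $B=\max_jb_j$.

\begin{algorithm}[h]
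\caption{Minimum-Norm Capacitated $k$-Clustering}\label{alg:main}
\begin{algorithmic}[1]
\State $P\gets\texttt{Peel}()$\label{step:peel}
\For{every $B\in\{d(i,j):i\in F,\ j\in C\}$}
 \State $\calR\gets\big\{2B(1+\epsilon)^{-m}:m=0,1,\dots,\ceil{\log_{1+\epsilon}(2n/\epsilon)}\big\}$\label{step:radii}
 \State $L\gets P\cap F$
 \For{every $p\in P$ and $R\in\calR$}
  \State add to $L$ the $3k$ facilities of largest capacity in $\ball_F(p,R)$ (all, if there are fewer)\label{step:list}
 \EndFor
 \For{every non-empty $Q\subseteq L$ with $|Q|\le k$}
  \State list assignments to $Q$ using Theorem~\ref{thm:assign}
 \EndFor
\EndFor
\State \Return the cheapest listed assignment
\end{algorithmic}
\end{algorithm}

\subsection{Step~\ref{step:peel} of Algorithm~\ref{alg:main}: Finding Pivots by Peeling}

The pivots are computed by Algorithm~\ref{alg:peel}, in which $\delta=\frac{\epsilon^2}{2k^2}$.

\begin{algorithm}[h]
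\caption{$\texttt{Peel}()$}\label{alg:peel}
\begin{algorithmic}[1]
\State $U\gets C$, $P\gets\emptyset$
\While{$U\ne\emptyset$}
 \State for every $i\in F$, let $A_i$ be the $\ceil{\delta|U|}$ clients of $U$ nearest to $i$
 \State add to $P$ at most $1+\delta^{-1}\ln|F|$ clients that together meet every $A_i$\label{step:hit}
 \State among valid stars $(s,J)$ with $J\subseteq U$ and $|J|=\ceil{\frac{|U|}{2k}}$, take one of smallest radius\label{step:star}
 \State $P\gets P\cup\{s\}$, $U\gets U\setminus J$
\EndWhile
\State \Return $P$
\end{algorithmic}
\end{algorithm}

Step~\ref{step:hit} is the usual greedy hitting set: by averaging, some client of $U$ lies in a $\delta$ fraction of the sets $A_i$ not yet met. In Step~\ref{step:star} we try each facility of sufficient capacity with its nearest clients in $U$. The same facility may be chosen in several rounds.

\begin{lemma}\label{lem:median}
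In every round, the star in Step~\ref{step:star} exists. If its radius is $t$, then at least $|U|/2$ clients $j$ have $b_j\ge t$.
\end{lemma}
\begin{proof}
Let $\mu$ be a median of $(b_j)_{j\in U}$, so that at least half of $U$ has $b_j\le\mu$ and at least half has $b_j\ge\mu$. Some optimum cluster contains $\ceil{\frac{|U|}{2k}}$ clients of the first kind. With its facility they form a valid star of radius at most $\mu$. So $t\le\mu$.
\end{proof}

Each round shrinks $U$ by a factor $1-\frac1{2k}$ or more. Thus there are at most $1+2k\ln n$ rounds, and $|P|=O(k^3\epsilon^{-2}\log^2N)$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:pivots}
Every $o\in O$ has a pivot $p_o\in P$ and numbers $r_o,t_o\in[0,B]$ such that one of the following holds:
\begin{itemize}
\item $o$ is \emph{direct}: $d(o,p_o)\le r_o$ and $t_o=0$;
\item $o$ is \emph{hosted}: $d(o,p_o)\le r_o+t_o$, and $p_o$ is a facility of capacity at least $kn_o$.
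\end{itemize}
Moreover, every hinge $h$ satisfies
\begin{equation}\label{eq:charge}
\sum_{o\in O}n_o\big(h(r_o)+h(t_o)\big)\le(1+3\epsilon)\sum_{j\in C}h(b_j).
\end{equation}
\end{lemma}
\begin{proof}
Let the \emph{core} $K_o$ consist of the $\ceil{\epsilon n_o}$ clients of $J_o$ nearest to $o$, and let $r_o=\max_{j\in K_o}b_j$. At least $n_o-\ceil{\epsilon n_o}+1\ge(1-\epsilon)n_o$ clients of $J_o$ have $b_j\ge r_o$. Therefore
\begin{equation}\label{eq:r}
n_oh(r_o)\le(1+2\epsilon)\sum_{j\in J_o}h(b_j).
\end{equation}
Consider the first round whose star $(s,J)$ meets $K_o$. At the start of this round, $K_o\subseteq U$.

If $\delta|U|\le\epsilon n_o$, then $|A_o|\le|K_o|$, so all of $A_o$ lies within distance $r_o$ of $o$. Take $p_o\in P\cap A_o$ and $t_o=0$. Then $o$ is direct.

Otherwise $|U|>2k^2n_o/\epsilon$. Take $p_o=s$, and let $t_o$ be the radius of $(s,J)$. A client in $J\cap K_o$ shows that $d(o,s)\le r_o+t_o$. Also $u_s\ge\frac{|U|}{2k}\ge kn_o$, so $o$ is hosted. By Lemma~\ref{lem:median}, at least $|U|/2\ge kn_o/\epsilon$ clients have $b_j\ge t_o$. Hence $t_o\le B$ and
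\begin{equation}\label{eq:t}
n_oh(t_o)\le\frac\epsilon k\sum_{j\in C}h(b_j).
\end{equation}
This inequality is trivial for a direct $o$. Summing~\eqref{eq:r} and~\eqref{eq:t} over $o\in O$ gives~\eqref{eq:charge}.
\end{proof}

\subsection{Steps~\ref{step:radii}--\ref{step:list} of Algorithm~\ref{alg:main}: A Solution inside $L$}

Let $\eta=\epsilon B/n$. The radii in $\calR$ decrease geometrically from $2B$ to at most $\eta$, and $d(o,p_o)\le2B$. So for each $o\in O$ there is a radius $R_o\in\calR$ with
\begin{equation}\label{eq:R}
d(o,p_o)\le R_o\le(1+\epsilon)(r_o+t_o)+\eta.
\end{equation}

Call $o\in O$ \emph{missing} if $o\notin L$. A missing $o$ lies in $\ball_F(p_o,R_o)$ but was passed over in Step~\ref{step:list}. So this ball contains $3k$ facilities of $L$ with capacity at least $u_o\ge n_o$. Going through the missing facilities one by one, we choose a \emph{substitute} $g_o$ among these $3k$. We avoid $O$, the pivots $p_{o'}$ for $o'\in O$, and all earlier substitutes, which rules out fewer than $3k$ facilities.

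Starting from the optimum solution, we make the following moves for each missing $o$.
\begin{enumerate}
\item[(a)] If $o$ is direct, move $J_o$ to $g_o$.
\item[(b)] If $o$ is hosted, move $J_o$ to its host $p_o$.
\item[(c)] If $o$ is hosted and $p_o\in O$, also move $n_o$ of the original clients of $p_o$ from $p_o$ to $g_o$. If fewer than $n_o$ of them are left at $p_o$, move all that are left.
\end{enumerate}
Let $\tau$ be the resulting assignment. A host belongs to $P\cap F\subseteq L$ and so is not missing. Hence its original clients can be moved only by (c), and no client moves twice.

\begin{lemma}\label{lem:feasible}
The assignment $\tau$ is feasible and uses at most $k$ facilities, all of them in $L$.
\end{lemma}
\begin{proof}
A substitute $g_o$ serves at most $n_o$ clients. A host $s$ receives at most $k$ clusters, each of size at most $u_s/k$, so the arriving clients alone fit. If $s\in O$, then by (c) either all of its original clients have left, or as many clients have left as have arrived. Either way its capacity is respected. No other facility gains clients.

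Every missing facility loses all its clients, and it brings at most one facility outside $O$ into use. This is $g_o$ if $o$ is direct or $p_o\in O$, and $p_o$ otherwise. These facilities lie in $L$.
\end{proof}

\subsection{Analysis of Cost}

\begin{lemma}\label{lem:cost}
$\cost(\tau)\le(3+13\epsilon)\opt$.
\end{lemma}
\begin{proof}
Let $\beta_j$ be the distance between the old and the new facility of client $j$, and put $x_j=(\beta_j-2\eta)^+/(2+2\epsilon)$. Clients that do not move have $x_j=0$. Fix a hinge $h$ and a missing $o$.

If $o$ is direct, its move takes $n_o$ clients over a distance of at most $2R_o$. By~\eqref{eq:R} and $t_o=0$, they have $x_j\le r_o$, and so they contribute at most $n_oh(r_o)$ to $\sum_jh(x_j)$.

If $o$ is hosted, its moves take at most $2n_o$ clients over a distance of at most $R_o$. By~\eqref{eq:R} they have $x_j\le\frac{r_o+t_o}2$. By convexity they contribute at most $2n_oh\big(\frac{r_o+t_o}2\big)\le n_o\big(h(r_o)+h(t_o)\big)$.

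Thus~\eqref{eq:charge} gives $\sum_jh(x_j)\le(1+3\epsilon)\sum_jh(b_j)$, and Lemma~\ref{lem:hinge} gives $f(x)\le(1+3\epsilon)\opt$. Also $f(\eta,\dots,\eta)\le nf(\eta,0,\dots,0)=\epsilon f(B,0,\dots,0)\le\epsilon\,\opt$. Since $d(j,\tau_j)\le b_j+(2+2\epsilon)x_j+2\eta$ for all $j$,
\[
\cost(\tau)\le\big(1+(2+2\epsilon)(1+3\epsilon)+2\epsilon\big)\opt\le(3+13\epsilon)\opt.\qedhere
\]
\end{proof}

By Lemma~\ref{lem:feasible}, the set of facilities used by $\tau$ is one of the sets $Q$ tried by Algorithm~\ref{alg:main}. By Theorem~\ref{thm:assign}, the list therefore contains a solution of cost at most $(1+4\epsilon)(3+13\epsilon)\opt=(3+O(\epsilon))\opt$. The list does not depend on $f$.

\subsection{Analysis of Runtime}

There are at most $N^2$ values of $B$. For each, $|\calR|=O(\epsilon^{-1}\log(N/\epsilon))$ and $|L|\le|P|+3k|P||\calR|=(k\epsilon^{-1}\log N)^{O(1)}$. So the number of sets $Q$ is $(k\epsilon^{-1}\log N)^{O(k)}\le(k/\epsilon)^{O(k)}N$. Multiplying by the time in Theorem~\ref{thm:assign} gives $(k/\epsilon)^{O(k^2\epsilon^{-1}\log(1/\epsilon))}\cdot\poly(N)$. This completes the proof of Theorem~\ref{thm:main}.

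\section{FPT Time Approximation for the Top-$cn$ Norm without Capacities}\label{sec:top}

We prove Theorem~\ref{thm:top}, keeping the notation of Section~\ref{sec:main} with $f=\Top_{cn}$ and all $u_i=n$. If $c\le\frac1e$, we run Algorithm~\ref{alg:main} but connect each client to its nearest facility of $Q$, instead of calling Theorem~\ref{thm:assign}. By Lemmas~\ref{lem:feasible} and~\ref{lem:cost} this gives the ratio $3+13\epsilon$ in time $(k/\epsilon)^{O(k)}\poly(N)$. From now on, $c>\frac1e$.

We use the following theorem of Calinescu, Chekuri, P\'al and Vondr\'ak~\cite{CCPV11}. Given a non-negative monotone submodular function $G$ and a matroid, a randomized polynomial time algorithm finds an independent set $X$ such that $\E[G(X)]\ge(1-\frac1e)G(Y)$ for every independent set $Y$.

\subsection{The Algorithm}

Compute $P$ and guess $B$. Guess also the $\ceil{cn}$-th largest coordinate $\theta$ of $b$, the number $|O|$, and the $|O|$ pairs $(p_o,R_o)\in P\times\calR$. There are $(k/\epsilon)^{O(k)}\poly(N)$ guesses in total. Let $h(a)=(a-\theta)^+$ and $\phi_j=\min_{o}\big(d(j,p_o)+R_o\big)$.

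Take disjoint copies of the balls $\ball_F(p_o,R_o)$ as the parts of a partition matroid that allows one facility per part, discarding guesses with an empty ball. On this ground set define $G(\emptyset)=0$ and
\[
G(X)=\sum_{j\in C}\max_{i\in X}\Big(h(\phi_j)-h\big(d(j,i)\big)\Big)^+.
\]
Each term is a maximum of non-negative weights, so $G$ is monotone and submodular. Compute $X$ by~\cite{CCPV11}, extend it to contain one facility from every ball, and open $X$.

\subsection{Analysis of Cost}

Suppose the guesses are correct. Let $\Phi=\sum_jh(\phi_j)$ and $H=\sum_jh(b_j)$. A set $Y$ with one facility from every ball has $d(j,Y)\le\phi_j$ for all $j$, and thus $\sum_jh(d(j,Y))=\Phi-G(Y)$. Both $X$ and $O$ are such sets. Hence $G(O)\ge\Phi-H$, and
\[
\E\sum_jh\big(d(j,X)\big)\le\Phi-\Big(1-\frac1e\Big)(\Phi-H)=H+\frac{\Phi-H}e.
\]
For $j\in J_o$ we have $\phi_j\le b_j+2R_o$, so $\Phi-H\le2\sum_on_oR_o$. By~\eqref{eq:R}, and by~\eqref{eq:charge} for the hinge with threshold $0$,
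\[
\sum_on_oR_o\le(1+\epsilon)(1+3\epsilon)\sum_jb_j+\epsilon B\le(1+7\epsilon)\sum_jb_j\le\frac{1+7\epsilon}c\,\opt.
\]
The last step takes $\alpha=(c,\dots,c)$ in the definition of $\Top_{cn}(b)$. Now~\eqref{eq:top} and $cn\theta+H=\opt$ show that the expected cost of $X$ is at most
\[
cn\theta+H+\frac{2(1+7\epsilon)}{ec}\,\opt\le\Big(1+\frac2{ec}+14\epsilon\Big)\opt.
\]
By Markov's inequality, the best of $O(\epsilon^{-1}\log N)$ runs is within a factor $1+\epsilon$ of this bound with high probability. Returning the best solution over all guesses proves Theorem~\ref{thm:top}.

\appendix

\section{Proof of Theorem~\ref{thm:assign}}\label{app:assign}

Let $a_j=d(j,Q)$. Call client $j$ \emph{separated} if no $q\in Q$ satisfies $(1+\epsilon)a_j<d(j,q)<a_j/\epsilon$. Put $w_j=a_j$ if $j$ is separated, and $w_j=0$ otherwise. An edge $(j,q)\in C\times Q$ is \emph{free} if $j$ is separated and $d(j,q)\le(1+\epsilon)a_j$, and is \emph{paid} otherwise. Directly from these definitions,
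\begin{equation}\label{eq:w}
w_j\le d(j,q)\le(1+\epsilon)w_j\ \text{ for free edges},\qquad w_j\le\epsilon\,d(j,q)\ \text{ for paid edges}.
\end{equation}
A client with $a_j=0$ is separated, so paid edges have positive length. The \emph{class} of a paid edge $(j,q)$ is the pair $\big(q,\ceil{\log_{1+\epsilon}d(j,q)}\big)$.

\begin{lemma}\label{lem:classes}
The paid edges fall into $\Gamma=O(k^2\epsilon^{-1}\log(1/\epsilon))$ classes.
\end{lemma}
\begin{proof}
Let $(j,q)$ be a paid edge of length $x$, and let $q_1\in Q$ be nearest to $j$. There is a $q_2\in Q$ with
\[
d(j,q_2)>(1+\epsilon)a_j\qquad\text{and}\qquad x\le d(j,q_2)\le x/\epsilon.
\]
Indeed, if $x>(1+\epsilon)a_j$, take $q_2=q$. Otherwise $j$ is not separated, and we take a facility witnessing this.

Now $d(q_1,q_2)\ge d(j,q_2)-a_j\ge\frac{\epsilon}{1+\epsilon}d(j,q_2)\ge\epsilon x/2$. So some $q'\in\{q_1,q_2\}$ has $d(q,q')\ge\epsilon x/4$. Also $d(q,q')\le x+d(j,q')\le2x/\epsilon$. Hence $x$ lies in the interval $\big[\frac\epsilon2d(q,q'),\frac4\epsilon d(q,q')\big]$. Each of the at most $k^2$ pairs $(q,q')$ thus accounts for $O(\epsilon^{-1}\log(1/\epsilon))$ classes.
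\end{proof}

\paragraph{Algorithm}
We enumerate all ways of giving each class a \emph{budget}, which is either $0$ or $\floor{(1+\epsilon)^m}$ for an integer $0\le m\le\ceil{\log_{1+\epsilon}n}$. For each choice we look for a feasible assignment that uses no class more often than its budget, and we list one if it exists.

This is an integral flow problem. Each client sends one unit, directly to $q$ along a free edge $(j,q)$, or to the node of its class along a paid edge. The node of a class forwards at most its budget to its facility, and facility $q$ absorbs at most $u_q$ units.

\paragraph{Approximation Ratio}
Let $\tau\in Q^C$ be feasible, and put $z_j=d(j,\tau_j)$. For one of the enumerated choices, every class that $\tau$ uses $\nu$ times has a budget in $[\nu,(1+\epsilon)\nu]$. Since $\tau$ obeys these budgets, we list some $\sigma$ that obeys them too. Put $v_j=d(j,\sigma_j)/(1+\epsilon)$ and fix a hinge $h$.

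In each class, $\sigma$ uses at most $1+\epsilon$ times as many edges as $\tau$, and lengths differ by a factor of at most $1+\epsilon$. Therefore
\[
\sum_{j:\,(j,\sigma_j)\text{ paid}}h(v_j)\le(1+\epsilon)\sum_{j:\,(j,\tau_j)\text{ paid}}h(z_j).
\]
Applying~\eqref{eq:w} first to $\sigma$ and then to $\tau$, and using $h(\epsilon a)\le\epsilon h(a)$,
\[
\sum_{j:\,(j,\sigma_j)\text{ free}}h(v_j)\le\sum_{j\in C}h(w_j)\le\sum_{j:\,(j,\tau_j)\text{ free}}h(z_j)+\epsilon\sum_{j:\,(j,\tau_j)\text{ paid}}h(z_j).
\]
Adding the two bounds gives $\sum_jh(v_j)\le(1+2\epsilon)\sum_jh(z_j)$. By Lemma~\ref{lem:hinge},
\[
\cost(\sigma)=(1+\epsilon)f(v)\le(1+\epsilon)(1+2\epsilon)\cost(\tau)\le(1+4\epsilon)\cost(\tau).
\]

\paragraph{Runtime}
There are $O(\epsilon^{-1}\log N)^\Gamma\le(k/\epsilon)^{O(\Gamma)}N$ choices of budgets, and each needs one flow computation. With Lemma~\ref{lem:classes}, this proves Theorem~\ref{thm:assign}.\qed

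\end{document}
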